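\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,a4wide,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gro}{\mathcal O}
\newcommand{\fW}{\mathfrak W}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title[Rare colors in urn models]{On the growth of rare colors in urn models with multiple drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuba and Sulzbach analyzed the minority color of a triangular two-color P\'olya urn with multiple drawings under an affinity assumption. We treat any number of colors and any bounded rule for adding balls, without affinity or balance. On the event that the proportions converge, to an arbitrary and possibly degenerate limit, we describe the almost sure growth of every color. The exponents solve an explicit min-plus problem, and the counts are asymptotically equivalent to one solution of a reduced mean-field equation. At hyperbolic limits, all orders have the form $n^\alpha(\log n)^\kappa$. For balanced triangular urns, we prove that the proportions always converge and that the orders lie in a Hardy field. Here the classical list of orders is far from complete: stretched exponentials and iterated logarithms of every depth occur, and the largest depth possible with $d$ colors is exactly $d-1$. In both settings, barring critical eigenvalues, all colors of polynomial growth obey a joint central limit theorem and a law of the iterated logarithm, each on its own scale. We also prove the conjecture of Kuba and Sulzbach that their triangular limit law is Subgaussian at index $1/2$.
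\end{abstract}

\maketitle

\section{Introduction}
In many P\'olya urns, some colors make up a vanishing fraction of the balls. The degree of a fixed node in a preferential attachment graph is a familiar example. If one ball is drawn at a time, the growth of such colors can be studied through an embedding into a branching process. If several balls are drawn, the colors interact and the embedding is lost. This paper develops a general theory for that case.

We consider an urn with colors $1,\dots,d$. Its composition after $n$ steps is $U_n=(U_{n,1},\dots,U_{n,d})$, and $T_n=|U_n|=\sum_iU_{n,i}$. The vector $U_0$ is deterministic with $T_0\ge m$. A step starts with a sample of $m\ge1$ balls, taken with replacement (model $\mathcal R$) or without replacement (model $\mathcal M$). We record it as a vector $v\in\N_0^d$ with $|v|=m$. The sample is returned, and $R_i(v)$ balls of color $i$ are added for each $i$. The vector $R(v)\in\N_0^d$ may be random, in which case it is drawn afresh from a law depending only on $v$. We assume throughout that $R(v)$ is bounded and that $|R(v)|\ge1$. In particular, balls are never removed. All results hold in both sampling models.

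\subsection{The mean field and triangular urns}
Put $r_i(v)=\E[R_i(v)]$ and $c_{i,v}=\binom{m}{v_1,\dots,v_d}r_i(v)$. The \emph{mean field} is
\begin{equation}\label{field}
G_i(z)=\sum_{v}c_{i,v}\frac{z^v}{|z|^m},\qquad z\in[0,\infty)^d\setminus\{0\},\quad z^v=z_1^{v_1}\cdots z_d^{v_d}.
\end{equation}
In model $\mathcal R$, the expected increment at composition $z$ is $G(z)$. The urn is \emph{balanced} if $|R(v)|=\sigma$ is constant. A balanced urn is \emph{affine} if $G$ is an affine function of the proportions $z/|z|$. For $m\ge2$ this is a severe restriction.

We call an urn \emph{triangular} if it is balanced and, for every $i$, the mean $r_i(v)$ depends only on $v_1,\dots,v_i$. Then $G_i$ is a polynomial in the first $i$ proportions. This class contains the balanced triangular urns with $m=1$, all balanced two-color urns, and rank-based rules such as adding one ball of the $k$th smallest color in the sample.

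Let $\cC$ be the event that $U_n/T_n$ converges. On $\cC$, almost surely,
\[
U_n/n\to\theta,\qquad G(\theta)=\theta,
\]
for a random vector $\theta$; see Lemma \ref{lem:comp}. Let $I$ be the random set of colors which are present at some time, and let $S=\{i:\theta_i>0\}$. The colors in $Q=I\setminus S$ are called \emph{rare}. In general $\cC$ need not have probability one \cite{LL}.

\subsection{Known results}
For $m=1$, the basic tool is the embedding of Athreya and Karlin \cite{AK}; see Janson \cite{Jan04}. Triangular urns with two colors were analyzed by Gouet \cite{Gouet} and Janson \cite{Jan06}. Bose, Dasgupta and Maulik \cite{BDM} proved strong laws for balanced triangular urns with many colors, and Janson \cite{Jan24} extended them to unbalanced urns with random replacements. In the balanced case, every color has order $n^\alpha(\log n)^\kappa$, where $\alpha$ is a normalized eigenvalue and $\kappa$ is an integer. The same pattern holds for decomposable branching processes \cite{KS67}.

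For $m\ge2$, Kuba and Mahmoud \cite{KM} studied affine two-color urns. If white balls are only added when a white ball is drawn, their number is asymptotic to a random multiple of $n^\Lambda$, where $\Lambda$ is the urn index. Kuba and Sulzbach \cite{KS} used the martingale theorems of Heyde \cite{Heyde} to obtain a central limit theorem and a law of the iterated logarithm for the remainder. They pointed out that non-affine urns call for other techniques, proposed the case of more colors for future work, and raised several questions on the limit law. Affine urns with more colors are studied in \cite{SKBM}.

Non-affine urns have been approached by stochastic approximation, by Renlund \cite{Ren} and by Lasmar, Mailler and Selmi \cite{LMS}, and through labelled random graphs by Mailler and Steiner \cite{MS}. These works give criteria for convergence. In \cite{LMS}, the deviation $U_n-n\theta$ at a linearly stable limit is described on a single scale, either $\sqrt n$ (up to a logarithm) or that of the slowest mode. This bounds the rare colors from above, but in general it does not identify their orders. Degenerate limits with counts of order $n/\log n$ have been found in particular reinforced models, for instance by Malyshkin and Paquette \cite{MP} and by Bena\"im and Tarr\`es \cite[Proposition 1]{BT}. We know of no general result on the growth of rare colors for $m\geq 2$.

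\subsection{Aim of the paper}
We describe the first-order behavior of every color on the whole event $\cC$. No irreducibility, hyperbolicity or non-degeneracy of the noise is required. For triangular urns we show that $\cC$ has probability one, so that the results are unconditional. We then extend the two tail sum theorems of \cite{KS} to this setting. Three phenomena appear which are absent from balanced triangular urns with $m=1$: exponents which are not eigenvalues, random exponents, and an infinite hierarchy of logarithmic scales.

The first-order results use a single martingale estimate, after which the arguments are deterministic. The idea of shadowing a stochastic recursion by a solution of its mean-field equation comes from the work of Bena\"im and Hirsch; see \cite{Ben96} and \cite[Section 8]{Ben99}. The usual form of this idea uses one error scale for all coordinates, which can exceed the size of a rare color. We first compute the exponents and then measure each color in units of its own square root. In these units, colors with different exponents decouple. Colors of exponent zero need a separate comparison argument. For triangular urns we also use the theory of Hardy fields, as developed by Rosenlicht \cite{Ros,Ros2}.

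\subsection{Notation}
We write $\log_k$ for the $k$-fold iterated logarithm, $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between positive constants. The first $n$ steps generate the $\sigma$-algebra $\F_n$. In pathwise statements, the constants $c,C>0$ and those implied by $\Gro$ may be random. A function of $t$ is \emph{subexponential} if it is $\Gro(e^{\varepsilon t})$ for every $\varepsilon>0$. A \emph{monomial} is a sequence $n^{k_0}\prod_{i\in I}U_{n,i}^{k_i}$ with integer exponents. A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is closed under differentiation.

\section{Results}
For $i\in I$, write $v\to i$ if $r_i(v)>0$ and all colors in the sample $v$ belong to $I$. On $\cC$, the matrix
\[
B=(\partial_jG_i(\theta))_{i,j\in Q}
\]
is non-negative. Its \emph{classes} are the strongly connected components of the graph of its positive entries. Let $\rho_i$ be the spectral radius of the restriction of $B$ to the class of $i$.

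\begin{theorem}[Exponents]\label{thm:exp}
Almost surely on $\cC$, we have $\rho_i\le1$ for all $i\in Q$, and
\[
\frac{\log U_{n,i}}{\log n}\to\alpha_i:=1-\delta_i,\qquad i\in I.
\]
Here $\delta$ is the largest vector in $[0,1]^I$ such that
\begin{equation}\label{trop}
\delta_i=0\ \ (i\in S),\qquad \delta_i\le1-\rho_i\ \ (i\in Q),\qquad \delta_i\le\ip{v}{\delta}\ \ (v\to i).
\end{equation}
\end{theorem}

A largest solution exists because the solution set contains $0$ and is closed under suprema. Finding it is a shortest derivation problem of the kind considered by Knuth \cite{Knuth}.

To remove the factor $n^{o(1)}$, put $\delta_j=1$ for $j\notin I$ and split the colors into three sets. Let $P=\{i:\delta_i<1\}$, let $L$ be the set of colors $i\notin P$ with $U_{n,i}\to\infty$, and let $F$ be the set of colors whose count is eventually constant. Put $i_P=\max P$ and, if $L\ne\emptyset$, $i_L=\max L$. For a vector $u$, let $u_P$ be obtained by setting the coordinates outside $P$ to zero, and let
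\[
G_i^*(u)=|u_P|^{-m}\sum_{v:\ip v\delta=1}c_{i,v}u^v .
\]
The \emph{reduced mean-field equation} for a function $u(x)$ is
\begin{align}
u_i'&=H_i(u_P):=G_i(u_P)+\I{i=i_P}\sum_{j\notin P}G_j(u_P),&& i\in P,\label{redP}\\
u_i'&=G_i^*(u)+\I{i=i_L}\sum_{j\in F}G_j^*(u),&& i\in L,\label{redL}
\end{align}
with $u_j=\lim_nU_{n,j}$ for $j\in F$. Thus \eqref{redP} is the mean-field equation of the urn with color set $P$ in which all other new balls are given the color $i_P$. Once $u_P$ is known, \eqref{redL} is an inhomogeneous linear system. The terms with indicators are small, and their only purpose is to preserve balance.

\begin{theorem}[All colors]\label{thm:all}
Almost surely on $\cC$, there is a solution $u$ of \eqref{redP}--\eqref{redL}, defined for large $x$, such that
\[
U_{n,i}\sim u_i(n)\quad\text{for all }i\in I.
\]
Moreover, $U_{n,i}=u_i(n)+\Gro\big(U_{n,i}^{1/2+\varepsilon}\big)$ for all $i\in P$ and $\varepsilon>0$.
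\end{theorem}

The orders take the classical form when the limit is approached at polynomial speed. By \eqref{trop}, $\alpha_i$ and $\delta_i$ are constant on each class $C$; we write $\alpha_C$, $\delta_C$ and $\rho_C$. A sample $v$ \emph{feeds} $C$ if it contains no color of $C$, if $v\to i$ for some $i\in C$, and if $\ip v\delta=\delta_C$.

\begin{theorem}[Hyperbolic limits]\label{thm:hyp}
Almost surely on the event that $U_n/n-\theta=\Gro(n^{-\varepsilon})$ for some $\varepsilon>0$,
\[
\frac{U_{n,i}}{n^{\alpha_i}(\log n)^{\kappa_i}}\to\xi_i\in(0,\infty),\qquad i\in I.
\]
Here $\kappa_i=0$ for $i\in S$. For $i$ in a class $C$, with the convention $\max\emptyset=-1$, we have recursively
\[
\kappa_i=\I{\rho_C=\alpha_C}+\max\{\ip v\kappa: v\text{ feeds }C\}.
\]
The hypothesis holds almost surely on the part of $\cC$ where $DG(\theta)$ has no eigenvalue with real part $1$.
\end{theorem}

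For triangular urns no hypothesis on the limit is needed.

\begin{theorem}[Triangular urns]\label{thm:tri}
In every triangular urn with $d\ge2$ colors, the following hold almost surely.
\begin{enumerate}[i)]
\item The proportions converge.
\item The functions $u_i$ of Theorem \ref{thm:all} lie in a Hardy field which contains $\R(x)$ and has transcendence degree at most $d$ over $\R$. In particular, $U_{n,i}$ is regularly varying for each $i\in I$, and every monomial has a limit in $[0,\infty]$.
\item A monomial which tends to infinity is eventually larger than $(\log_{d-1}n)^\varepsilon$ for some $\varepsilon>0$.
\end{enumerate}
The depth $d-1$ is optimal: for every $d\ge2$, there is a triangular urn with $d$ colors in which $U_{n,d-1}\asymp n/\log_{d-1}n$ almost surely.
\end{theorem}

By iii), a rare color has at most $n/(\log_{d-1}n)^\varepsilon$ balls, and an unbounded color has at least $(\log_{d-1}n)^\varepsilon$. Between these bounds there is a large supply of orders.

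\begin{theorem}[New orders of growth]\label{thm:real}
Let $\nu,q\ge1$ be integers, let $\beta_{k,j}\in\R$, and let
\begin{equation}\label{orders}
f(n)=\exp\Big(\sum_{k=1}^\nu\sum_{j=0}^{q-1}\beta_{k,j}(\log_kn)^{1-j/q}\Big).
\end{equation}
If $\liminf f(n)>0$ and $f(n)=\Gro(n)$, then there is a triangular urn with $\nu+2$ colors in which $U_{n,\nu+1}/f(n)$ converges almost surely to a limit in $(0,\infty)$.
\end{theorem}

Examples are $\log\log\log n$, $e^{\sqrt{\log n}}$, $n^{1/3}(\log n)^{-\pi}$ and $n/\log\log n$.

We turn to fluctuations. Let $\cC'$ be the part of $\cC$ on which
\begin{enumerate}[a)]
\item every monomial has a limit in $[0,\infty]$, and
\item for each $\alpha>0$, the matrix $(\partial_jG_i(\theta))_{i,j:\,\alpha_i=\alpha_j=\alpha}$ has no eigenvalue with real part $\alpha/2$.
\end{enumerate}
Condition a) is automatic in Theorems \ref{thm:hyp} and \ref{thm:tri}. Condition b) excludes the analogue of the critical index $1/2$. For $i,j\in P$, define
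\[
J_{ij}=\partial_jG_i(\theta)\lim_{n\to\infty}\sqrt{\frac{U_{n,j}}{U_{n,i}}}-\frac{\alpha_i}2\I{i=j},\qquad
\Gamma_{ij}=\lim_{n\to\infty}\frac{n\Cov(U_{n+1,i},U_{n+1,j}\mid\F_n)}{\sqrt{U_{n,i}U_{n,j}}},
\]
where the first term of $J_{ij}$ is read as $0$ if $\partial_jG_i(\theta)=0$. We shall see that, on $\cC'$, both matrices are finite and $J$ has no eigenvalue on the imaginary axis. Let $\Pi_-$ and $\Pi_+$ be its spectral projections for the left and right half-planes, and set
\begin{equation}\label{green}
K(s)=\begin{cases}e^{sJ}\Pi_-&\text{if }s\ge0,\\-e^{sJ}\Pi_+&\text{if }s<0,\end{cases}
\qquad \Sigma=\int_{\R}K(s)\Gamma K(s)^\top ds .
\end{equation}

\begin{theorem}[Fluctuations]\label{thm:clt}
Let $X_n=\big((U_{n,i}-u_i(n))/\sqrt{U_{n,i}}\big)_{i\in P}$. On the part of $\cC'$ where $P$ is a given set, $X_n\to\Sigma^{1/2}\mathcal N$ stably in distribution, where $\mathcal N$ is a standard normal vector independent of the urn. Almost surely on $\cC'$, for every $a\in\R^P$,
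\[
\limsup_{n\to\infty}\frac{\ip a{X_n}}{\sqrt{2\log\log n}}=\sqrt{\ip a{\Sigma a}}.
\]
\end{theorem}

The part $s>0$ of the integral in \eqref{green} collects past noise, as in small-index urns. The part $s<0$ collects future noise and corresponds to the martingale tail sums of \cite{KS}.

\subsection{Application I: Two colors without affinity}
Consider a balanced urn with $W_n$ white balls, where $W_0\ge1$, in which a sample of $m$ black balls produces no white ball. Let $g(p)=G_1(p,1-p)/\sigma$. Let $R$ be the number of white balls added when the sample contains exactly one white ball, and put $\Lambda=g'(0)=m\E[R]/\sigma$. The triangular urns of \cite{KS} have $g(p)=\Lambda p$.

\begin{coroll}
Almost surely on $\{W_n/n\to0\}$, one of the following cases occurs, where $\xi\in(0,\infty)$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
$\begin{array}{|c|c|c|}
\hline
\Lambda=0&0<\Lambda<1&\Lambda=1\text{ and }p-g(p)\sim bp^{k+1}\text{ as }p\to0,\ b>0\\
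\hline
W_n\text{ is eventually constant}&W_n\sim\xi n^\Lambda&W_n\sim\sigma n\,(bk\log n)^{-1/k}\\
\hline
\end{array}$
\end{center}
If $\Lambda>0$, then on this event $(W_n-u_1(n))/\sqrt{W_n}$ obeys the central limit theorem and the law of the iterated logarithm with variance $\E[R^2]/\E[R]$.
\end{coroll}

\begin{proof}
The eigenvalues of $DG(\theta)$ are $\Lambda$ and $0$, and $\Lambda\le1$ by Theorem \ref{thm:exp}. Theorem \ref{thm:hyp} covers $\Lambda<1$. If $\Lambda=1$, then $p=u_1/|u|$ is a positive solution of $dp/ds=g(p)-p$, with $s=\log|u|$, which tends to $0$. This gives the third case. Finally, $J$ is diagonal with $J_{11}=\Lambda/2$, and $\Gamma_{11}=\Lambda\E[R^2]/\E[R]$.
\end{proof}

In the affine urn of \cite{KS}, each white ball in the sample produces $\Lambda\sigma/m$ white balls. A normalization $\fW_n\sim\text{const}\cdot n^{-\Lambda}W_n$ is then a martingale, and it converges in every $L_p$ to a limit $\fW_\infty$. The next result confirms the conjecture made in \cite{KS} for $\Lambda=1/2$. It also answers, for this law, the questions asked there on the support and on infinite divisibility. Its proof is independent of the rest and is given in the appendix.

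\begin{prop}\label{prop:law}
For $0<\Lambda<1$ and all $m\ge1$, we have $\E[\fW_\infty^p]^{1/p}\asymp p^{1-\Lambda}$ as $p\to\infty$. Hence $\fW_\infty$ is Subgaussian if and only if $\Lambda\ge1/2$. Its support is unbounded, and it is not infinitely divisible.
\end{prop}

\subsection{Application II: States in random circuits}
Grow a circuit by giving each new node two inputs, chosen uniformly among the earlier nodes. Let the state of the new node be a random function of the states of its inputs. The state counts form an urn with $m=2$. Assume that all states are present initially.

First take four states and $\lambda_1,\lambda_2,\lambda_3\in(0,1)$. If the first input has state $i\le3$, the new node inherits it with probability $\lambda_i$. If nothing is inherited, the node gets state $3$ when its inputs have states $(1,2)$, and state $4$ otherwise. In terms of the proportions $p_i$,
\[
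G_1=\lambda_1p_1,\qquad G_2=\lambda_2p_2,\qquad G_3=\lambda_3p_3+(1-\lambda_1)p_1p_2 .
\]
By Theorems \ref{thm:hyp} and \ref{thm:tri}, state $3$ has order $n^{\max(\lambda_3,\lambda_1+\lambda_2-1)}$, with an extra factor $\log n$ if the two numbers agree. The number $\lambda_1+\lambda_2-1$ is in general not an eigenvalue of $DG(\theta)$.

Next take three states. The new node copies its first input, except that it gets state $3$ if the first input has state $2$ and the second does not have state $1$. State $1$ then follows a classical P\'olya urn, so $\theta_1$ has a beta distribution. Since $G_2=p_1p_2$, Theorem \ref{thm:exp} gives $U_{n,2}=n^{\theta_1+o(1)}$. Thus the random functions in Theorem \ref{thm:all} cannot be replaced by deterministic normalizations.

\subsection{Generalizations and outlook}
We have not treated the removal of balls, critical eigenvalues in Theorem \ref{thm:clt}, or densities of the limits $\xi_i$. We also leave open a converse to Theorem \ref{thm:real}: if a color in a triangular urn has a deterministic order with positive probability, must this order be of the form \eqref{orders}?

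\section{Preliminaries}
We use logarithmic time. We write $U(t)=U_{\lfloor e^t\rfloor}$ and denote derivatives in $t$ by a dot. Functions of $x$ are regarded as functions of $t$ through $x=e^t$.

\subsection{Compensators}
Let $M_n=U_n-U_0-\sum_{k<n}\mu_k$, where $\mu_k=\E[U_{k+1}-U_k\mid\F_k]$. Put $M(t)=M_{\lfloor e^t\rfloor}$ and
\begin{equation}\label{defA}
A_i(t)=1+\int_0^te^sG_i(U(s))\,ds,\quad\text{so that}\quad \dot A_i=\sum_vc_{i,v}f_v,\quad f_v=e^t\frac{U^v}{|U|^m}.
\end{equation}

\begin{lemma}\label{lem:comp}
We have $U=A+M+\Gro(1+t)$. Almost surely, for all $i$ and all $\varepsilon>0$,
\begin{equation}\label{key}
U_i=A_i+\Gro\big(A_i^{1/2+\varepsilon}\big).
\end{equation}
\end{lemma}

\begin{proof}
In model $\mathcal R$, $\mu_n=G(U_n)$. Let $p_v$ be the conditional probability of the sample $v$ in this model. In model $\mathcal M$ it changes by at most $Cp_v(1/n+\sum_{j:v_j\ge2}1/U_{n,j})$, and it remains zero if $p_v=0$. Since $p_v\le CU_{n,j}^2/n^2$ when $v_j\ge2$, the change is at most $C\sqrt{p_v}/n$. Hence, in both models,
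\[
|\mu_{n,i}-G_i(U_n)|\le C\sqrt{G_i(U_n)}/n .
\]
The sum of these errors up to $e^t$ is $\Gro(1+t)$. By the Cauchy--Schwarz inequality, it is also $\Gro(A_i^{1/2})$. The increments of $U_{n,i}$ are bounded and non-negative, so the predictable quadratic variation satisfies $\langle M_i\rangle_n\le C\sum_{k<n}\mu_{k,i}$. The strong law for martingales gives $M_{n,i}=\Gro(1+\langle M_i\rangle_n^{1/2+\varepsilon})$, and \eqref{key} follows.
\end{proof}

Thus $U_i$ and $A_i$ are either both bounded or asymptotically equivalent. In particular, $U_i\asymp A_i$ for $i\in I$ and large $t$. On $\cC$, $G(U(t))$ converges, so $e^{-t}U$ and $e^{-t}A$ tend to the same limit $\theta$, and $G(\theta)=\theta$.

\subsection{Two lemmas on differential equations}
The first lemma is the classical Lyapunov--Perron argument; compare \cite{Coppel}. Solutions are absolutely continuous, and coefficients are measurable and locally bounded in $t$.

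\begin{lemma}\label{lem:perron}
Let $J$ be a square matrix with no eigenvalue of real part $\gamma$.
\begin{enumerate}[i)]
\item Suppose that $h(t,0)=o(e^{\gamma t})$ and that the Lipschitz constant of $h(t,\cdot)$ on $\{\|y\|\le e^{\gamma t}\}$ tends to $0$. Then, for large $t$, the equation $\dot y=Jy+h(t,y)$ has a solution with $\|y\|\le e^{\gamma t}$.
\item Suppose that $\gamma'<\gamma$ and that no eigenvalue has real part in $[\gamma',\gamma]$. If $\dot y=(J+o(1))y+\Gro(e^{\gamma't})$ and $y=\Gro(e^{\gamma t})$, then $y=\Gro(e^{\gamma't})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $K$ as in \eqref{green}, but split the spectrum at real part $\gamma$. Then $\|K(s)\|\le Ce^{\gamma s-c|s|}$. If $y$ and $h$ are $\Gro(e^{\gamma t})$, the equation $\dot y=Jy+h$ holds on $[t_0,\infty)$ if and only if, for some $y_0$,
\begin{equation}\label{voc}
y(t)=K(t-t_0)y_0+\int_{t_0}^\infty K(t-s)h(s,y(s))\,ds .
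\end{equation}
For i), take $y_0=0$ and $t_0$ large. The right-hand side is then a contraction of the unit ball of the norm $\sup_te^{-\gamma t}\|y(t)\|$. In ii), the right-hand side is an affine map which, for large $t_0$, contracts the norms associated with both $\gamma$ and $\gamma'$. Its fixed points in the two spaces therefore coincide.
\end{proof}

The second lemma handles colors of subpolynomial growth. It needs no spectral information.

\begin{lemma}\label{lem:lin}
Let $D(t)$ be a non-negative matrix and $s(t)$ a non-negative vector. Suppose that
\[
\dot a=D(t)b+s(t),\qquad a_i\to\infty,\qquad |b_i-a_i|\le Ca_i^{2/3}\quad\text{for all }i .
\]
Then $\dot u=D(t)u+s(t)$ has a solution with $u_i\sim a_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $a_i^\pm=a_i\pm Ca_i^{2/3}$, and consider times so large that $a_i^-\ge a_i/2>0$. Then $\dot a\ge0$, and $\eta=2C\sum_ia_i^{-4/3}\dot a_i$ is integrable. Since $a^-\le b\le a^+$, we have, coordinatewise,
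\[
Da^-+s\le\dot a\le\dot a^-+\eta a^-,\qquad Da^++s\ge\dot a\ge\dot a^+-\eta a^+ .
\]
Fix $\tau$ and let $\lambda(t)=\lambda_\tau\exp\int_\tau^t\eta$, where $\lambda_\tau=\max_ia_i^+(\tau)/a_i^-(\tau)$. As $\lambda\ge1$ and $s\ge0$, the function $\lambda a^-$ is a supersolution and $a^+/\lambda$ is a subsolution. Since $D\ge0$, the solution $u^\tau$ with $u^\tau(\tau)=a(\tau)$ stays between them. We have $\sup_{t\ge\tau}\lambda(t)\to1$ as $\tau\to\infty$, so
\[
\lim_{\tau\to\infty}\limsup_{t\to\infty}\max_i|u_i^\tau(t)/a_i(t)-1|=0 .
\]
The bounded functions of the form $(u_i/a_i-1)_i$, with $u$ a solution, form a finite-dimensional affine space. Pass to the normed space of bounded functions modulo those which tend to zero. The image of our affine space is finite-dimensional, hence closed. By the last display, it contains $0$.
\end{proof}

\subsection{Hardy fields}
Each element of a Hardy field has eventually constant sign and a limit in $[-\infty,\infty]$. Consequently, by l'H\^opital's rule, $\lim\varphi/\psi=\lim\varphi'/\psi'$ for any two elements which tend to infinity. We use the following extension theorem.

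\begin{prop}[{\cite[Theorem 2]{Ros}}]\label{prop:hardy}
Let $\cH$ be a Hardy field and let $y$ be a differentiable germ with $y'=\Phi(y)$, where $\Phi$ is a polynomial with coefficients in $\cH$. Then $\cH(y)$ is a Hardy field.
\end{prop}

The next lemma is a variant of the rank estimates in \cite{Ros2}.

\begin{lemma}\label{lem:gap}
Let $\cH\supseteq\R(x)$ be a Hardy field of transcendence degree at most $d$ over $\R$. If $f\in\cH$ tends to infinity, then eventually $f\ge(\log_{d-1}x)^\varepsilon$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\ell_0=x$ and $\ell_k=\log_kx$. By Proposition \ref{prop:hardy}, all logarithms below lie in a Hardy field containing $\cH$. If the claim fails, then $\log f=o(\ell_d)$, and hence $f'/f=o(1/(\ell_0\cdots\ell_{d-1}))$. As $f'/f$ is not integrable, it eventually exceeds $\ell_{d-1}^{-\varepsilon}/(\ell_0\cdots\ell_{d-1})$ for each $\varepsilon>0$. Thus $g=f/f'\in\cH$ satisfies
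\[
\log g=\ell_1+\dots+\ell_{d-1}+(1+o(1))\ell_d .
\]
We construct $h_k\in\cH$ with $h_k\sim\ell_k$ for $0\le k\le d-1$, starting from $h_0=x$. Given $h_0,\dots,h_{k-1}$, put $g_k=g/(h_0\cdots h_{k-1})$. Then $\log g_k\sim\ell_{k+1}$, so $g_k'/g_k\sim1/(\ell_0\cdots\ell_k)$, and we can take $h_k=g_k/(g_k'h_0\cdots h_{k-1})$. Distinct power products of $h_0,\dots,h_{d-1},f$ have distinct orders of growth. These $d+1$ elements are therefore algebraically independent, a contradiction.
\end{proof}

\section{Proofs of the main results}
In Sections \ref{sec:exp}--\ref{sec:hyp} we fix a path in $\cC$ which satisfies \eqref{key}. Apart from this, we only use that $U$ is integer-valued and non-decreasing, that $|U|\asymp e^t$, and that $G$ has the form \eqref{field} with non-negative coefficients.

\subsection{Proof of Theorem \ref{thm:exp}}\label{sec:exp}
Let $i\in Q$. Since $G_i(\theta)=0$, every sample $v\to i$ contains a rare color $j$. For such a color,
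\begin{equation}\label{linear}
f_v=\big(\theta^{v-e_j}|\theta|^{-m}+o(1)\big)U_j ,
\end{equation}
where $e_j$ is the $j$th unit vector. The limiting coefficient is positive exactly when all other balls of $v$ have colors in $S$. Summing these coefficients with the weights $c_{i,v}$ gives $B_{ij}$. For $i\in I$, let $\underline\delta_i$ and $\overline\delta_i$ be the lower and upper limits of $1-t^{-1}\log A_i(t)$. They lie in $[0,1]$ and vanish on $S$.

\emph{Lower bound on the growth.} We show that $\overline\delta$ satisfies \eqref{trop}. If $v\to i$, then $\dot A_i\ge\exp((1-\ip v{\overline\delta}-o(1))t)$, whence $\overline\delta_i\le\ip v{\overline\delta}$. Let $C$ be a class with $\rho_C>0$, and write $B_C$, $A_C$, $U_C$ for the restrictions to $C$. By \eqref{linear}, $\dot A_C\ge(1-o(1))B_CU_C$. Hence $A_i\to\infty$ and $U_i\sim A_i$ for $i\in C$. Multiplying by a positive left Perron vector of $B_C$ gives $\max_{j\in C}A_j\ge e^{(\rho_C-o(1))t}$. If $B_{ij}>0$, then $A_i(t+1)\ge cA_j(t)$ by monotonicity. By irreducibility, the lower bound extends to every $i\in C$. Therefore $0\le\overline\delta_i\le1-\rho_i$, which is trivial if $\rho_i=0$. This proves $\rho_i\le1$ and $\overline\delta\le\delta$.

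\emph{Upper bound on the growth.} Suppose that $E=\{i:\underline\delta_i<\delta_i\}\subseteq Q$ is not empty. Let $\eta=\min_{i\in E}\underline\delta_i$ and $E_0=\{i\in E:\underline\delta_i=\eta\}$. Consider a sample $v\to i$ with $i\in E_0$. If it contains no color of $E$, then $\ip v{\underline\delta}\ge\ip v\delta\ge\delta_i>\eta$. If it contains a color of $E\setminus E_0$, then again $\ip v{\underline\delta}>\eta$. To all other samples we apply \eqref{linear} with some $j\in E_0$. Since $\eta<1$ and $U_j\le(1+o(1))A_j+C$, we get, for small $\varepsilon>0$,
\[
\dot A_{E_0}\le(B_{E_0}+o(1))A_{E_0}+\Gro(e^{(1-\eta-\varepsilon)t}).
\]
The spectral radius of $B_{E_0}$ is at most $\max_{E_0}\rho_i\le\max_{E_0}(1-\delta_i)<1-\eta$. After decreasing $\varepsilon$, there is thus a positive vector $w$ with $w^\top B_{E_0}\le(1-\eta-2\varepsilon)w^\top$. Gronwall's inequality yields $\ip w{A_{E_0}}=\Gro(e^{(1-\eta-\varepsilon)t})$, contradicting the definition of $E_0$. Hence $\underline\delta\ge\delta$. \qed

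\medskip
We record two consequences. For samples with all colors in $I$, we have $f_v=\exp((1-\ip v\delta+o(1))t)$. Further, $A_j$ is subexponential for every $j\notin P$, including $j\notin I$. Therefore,
\begin{equation}\label{leak}
\ip v\delta\ge1\qquad\text{if $j\notin P$, $r_j(v)>0$ and all colors of $v$ lie in $I$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}
\emph{Colors in $P$.} The function $e^t\nabla G(w)$ is bounded for $|w|\asymp e^t$, and $U-U_P$ is subexponential. Together with \eqref{leak}, this shows that
\begin{equation}\label{GH}
\dot A_i-e^tH_i(U_P)\quad\text{is subexponential for }i\in P.
\end{equation}
By \eqref{leak}, a sample contributing to $H_i-G_i$ contains at least two rare balls. Hence $\partial_jH_i(\theta)=\partial_jG_i(\theta)$ for $i,j\in P$.

Let $w\in(0,\infty)^P$ with $w_j\sim A_j$ for all $j\in P$. By \eqref{trop} and \eqref{leak}, $e^tH_i(w)\le e^{(\alpha_i+o(1))t}$. Homogeneity and termwise differentiation of \eqref{field} give
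\begin{equation}\label{der}
e^t\partial_jH_i(w)\to\partial_jG_i(\theta),\qquad |\partial_jH_i(w)|\le mH_i(w)/w_j .
\end{equation}
Thus $e^t|\partial_jH_i(w)|\le\min(C,e^{(\alpha_i-\alpha_j+o(1))t})$. If $\alpha_i\ne\alpha_j$, the product of this bound with $e^{(\alpha_j-\alpha_i)t/2}$ decays exponentially. Consequently,
\begin{equation}\label{decouple}
e^{(\alpha_j-\alpha_i)t/2}\,e^t\partial_jH_i(w)\to\partial_jG_i(\theta)\I{\alpha_i=\alpha_j},
\end{equation}
uniformly over any family of $w$ for which $w_j/A_j\to1$ uniformly.

Let $J_0$ be the matrix on the right of \eqref{decouple} minus $\diag(\alpha_i/2)$. The substitution $u_i=A_i+e^{\alpha_it/2}y_i$ turns \eqref{redP} into
\[
\dot y_i=-\frac{\alpha_i}2y_i+e^{-\alpha_it/2}\big(e^tH_i(u_P)-\dot A_i\big)=:(J_0y)_i+h_i(t,y).
\]
Choose $\gamma>0$ smaller than all $\alpha_i/2$, $i\in P$, and than all positive real parts of eigenvalues of $J_0$. By \eqref{decouple}, $D_yh\to0$ uniformly on $\{\|y\|\le e^{\gamma t}\}$. By \eqref{key}, $e^{-\alpha_jt/2}(U_j-A_j)$ is subexponential. Applying \eqref{GH}, and \eqref{decouple} on the segment from $U_P$ to $A_P$, we see that $h(t,0)$ is subexponential. Lemma \ref{lem:perron} i) provides a solution with $\|y\|\le e^{\gamma t}$, and part ii) shows that it is subexponential. This is the assertion for $i\in P$.

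\emph{Colors in $L$.} Let $\tilde U$ agree with $u$ on $P$ and with $U$ outside $P$. The ratios $u_j/U_j$, $j\in P$, and $|u_P|/|U|$ are $1+\Gro(e^{-ct})$. Let $i\notin P$. By \eqref{leak}, each non-zero term of $\dot A_i$ either decays exponentially, or has $\ip v\delta=1$ and is subexponential. Hence
\begin{equation}\label{star}
\dot A_i=e^tG_i^*(\tilde U)+\Gro(e^{-ct}),\qquad i\notin P.
\end{equation}
In particular, $e^tG_j^*(\tilde U)$ is integrable for $j\in F$.

A sample with $\ip v\delta=1$ contains at most one ball with color outside $P$. So, in time $t$, equation \eqref{redL} reads $\dot u_L=D(t)u_L+s(t)$ with $D,s\ge0$. For large $t_0$, put $a(t)=A_L(t_0)+\int_{t_0}^t(DU_L+s)$. By \eqref{star}, $a=A_L+\Gro(1)$. In view of \eqref{key}, Lemma \ref{lem:lin} applies with $b=U_L$ and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}
By \eqref{key}, the function $y=e^{-t}A-\theta$ satisfies $\dot y=(DG(\theta)-\mathrm{Id}+o(1))y+\Gro(e^{-t/3})$. Lemma \ref{lem:perron} ii), with $\gamma=0$ and $\gamma'<0$ close to $0$, proves the last statement of the theorem.

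Now assume polynomial convergence. Then $\delta_i>0$ for all $i\in Q$, and the $o(1)$ in \eqref{linear} is $\Gro(e^{-ct})$. Order the classes by increasing $\delta_C$. Break ties so that, whenever $B_{ij}>0$, the class of $j$ does not come after that of $i$. We argue by induction along this order.

Fix a class $C$, and put $\alpha=\alpha_C$. Let $v\to i\in C$ with $\ip v\delta=\delta_C$. If $v$ contains a color $j$ with $\delta_j=\delta_C$, then all its other balls have colors in $S$, so $B_{ij}>0$. It follows that $v$ either contributes to $B_C$, or feeds $C$ and contains only colors from $S$ and from earlier classes. In the second case, $f_v\sim c_ve^{\alpha t}t^{\ip v\kappa}$ with $c_v>0$, by induction. All other samples $v\to i$ contribute $\Gro(e^{(\alpha-c)t})$. If $\alpha>0$, we may replace $U_C$ by $A_C$ using \eqref{key}. If $\alpha=0$, then $C$ is a single color and $B_C=0$. In either case $Y=e^{-\alpha t}A_C$ satisfies
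\[
\dot Y=(B_C-\alpha)Y+s(t)+\Gro(e^{-ct}).
\]
If no sample feeds $C$, then $s=0$. Otherwise $s(t)=(s_0+o(1))t^k$, where $0\ne s_0\ge0$ and $k$ is the maximum in the theorem.

Let $\Pi$ be the Perron projection of $B_C$, a positive matrix. All other eigenvalues of $B_C$ have real part less than $\rho_C\le\alpha$. Suppose that $C$ is fed. If $\rho_C<\alpha$, then $t^{-k}Y\to(\alpha-B_C)^{-1}s_0$. If $\rho_C=\alpha$, then $t^{-k-1}Y\to\Pi s_0/(k+1)$. Both limits are strictly positive. If $C$ is not fed, then $Y$ converges at an exponential rate to a vector in the kernel of $B_C-\alpha$. By Theorem \ref{thm:exp}, $Y$ does not decay exponentially. So the limit is non-zero, $\rho_C=\alpha$, and the limit is a positive Perron vector. In all cases the claim follows, since $U_i/A_i$ has a positive limit. \qed

\subsection{Proofs of Theorems \ref{thm:tri} and \ref{thm:real}}
\emph{The Hardy field.} We first prove ii) for a path in $\cC$. By balance, \eqref{redP} gives $|u_P|=\sigma x+c_0$ for a constant $c_0$. For $i\in P\setminus\{i_P\}$, $H_i(u_P)$ is a polynomial in $u_j/(\sigma x+c_0)$, $j\in P$, $j\le i$. By Proposition \ref{prop:hardy}, we can adjoin these $u_i$ to $\R(x)$ in increasing order. The resulting Hardy field contains $u_{i_P}$.

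Let $i\notin P$ with $i<i_P$. Then $G_i^*$ involves no $u_j$ with $j\notin P$ and $j>i$. Indeed, if a sample contributing to $G_i^*$ contained such a color $j$, its other balls would have $\delta=0$. Recoloring the ball of color $j$ with $i_P$ would preserve $r_i(v)$ and give $\ip v\delta=\delta_{i_P}<1$, contrary to \eqref{leak}. Hence the $u_i$ with $i\in L$ and $i<i_P$ can be adjoined in increasing order. This includes $i=i_L$ if $i_L<i_P$, because no unknown function comes after it.

If $i_L>i_P$, put $w=\sum_{j>i_P}u_j$. Then
\[
w'=\sum_{j>i_P}G_j^*(u)+\sum_{j\in F,\ j<i_P}G_j^*(u).
\]
The second sum is already in the field. By balance, $\sum_{j>i_P}r_j(v)$ depends only on $v_1,\dots,v_{i_P}$. So the first sum involves the $u_j$ with $j>i_P$ only through $w$, and we can adjoin $w$. For $i\in L$ with $i_P<i<i_L$, the function $G_i^*$ involves the $u_j$ with $j>i$ only through their sum $w-\sum_{i_P<j\le i}u_j$. We adjoin these $u_i$ in increasing order, after which the field contains $u_{i_L}$.

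In total, $|P|-1+|L|\le d-1$ elements were adjoined to $\R(x)$. Monomials are equivalent to elements of the field, and $xu_i'/u_i$ has a limit, necessarily $\alpha_i$. This proves ii) on $\cC$, and Lemma \ref{lem:gap} gives iii).

\emph{Convergence.} Fix a path satisfying \eqref{key}, and assume that the first $i-1$ proportions converge. Merge the colors $i,\dots,d$ into one. By triangularity, the merged counts satisfy \eqref{defA} and \eqref{key} for a triangular mean field, and their proportions converge. The pathwise arguments above apply to them. So there are elements $\zeta_j$ of a Hardy field $\cH\supseteq\R(x)$ with $U_j/|U|=\zeta_j+\Gro(e^{-t/3})$ for $j<i$. Namely, take $\zeta_j=u_j/|u_P|$ for $j\in P$ and $\zeta_j=0$ otherwise. The bounded function $p=e^{-t}A_i/\sigma$ equals $U_i/|U|+\Gro(e^{-t/3})$, and therefore
\[
\dot p=\Phi(t,p)+\Gro(e^{-t/3}),
\]
where $\Phi(t,\cdot)$ is a polynomial with coefficients in $\cH$.

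Suppose that $\liminf p<y<\limsup p$. The germ $x\,\Phi(\cdot,y)^4$ has a limit. If it is infinite, then $\Phi(t,y)$ has eventually constant sign and dominates the error term. In that case $p$ cannot cross $y$ in both directions at late times, which is a contradiction. Hence $\Phi(t,y)=\Gro(e^{-t/4})$ for every $y$ in an interval. By interpolation, all coefficients of $\Phi$ are $\Gro(e^{-t/4})$. Then $\dot p$ is integrable, again a contradiction. So $p$ converges, and i) follows by induction on $i$.

\emph{The construction.} We prove Theorem \ref{thm:real}. Put $b_{(k-1)q+j}=(1-j/q)\beta_{k,j}$ and $b_{\nu q}=0$. The assumptions on $f$ imply that $b_0\in[0,1]$. They also imply that the first non-zero $b_l$ with $l\ge1$, if there is one, is positive when $b_0=0$ and negative when $b_0=1$. We can therefore fix $\varepsilon\in(0,1/2)$ such that all partial sums of $\sum_lb_l\varepsilon^l$ lie in $[0,1]$.

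Start with all $\nu+2$ colors present. Draw $m=\nu q+1$ balls and put them in random order. Let $\tau$ be the length of the longest common prefix of the colors of balls $2,\dots,m$ and the word $1^q2^q\cdots\nu^q$, in which each letter is repeated $q$ times. Let $k$ be the color of the first ball. Add one ball of color $k$ with probability
\[
1-\frac{\varepsilon^{kq}}q\I{\tau\ge kq}\quad(k\le\nu),\qquad\sum_{l\le\tau}b_l\varepsilon^l\quad(k=\nu+1),\qquad 1\quad(k=\nu+2).
\]
Otherwise add one ball of color $\nu+2$. This urn is triangular. For $k\ne\nu+1$ we have $\dot A_k\ge cU_k$, so these colors lie in $P$, and $i_P=\nu+2$.

For $k\le\nu$, let $w_k=\varepsilon u_k/|u_P|$. Let $\pi_l$ be the product of the $w_k$ along the first $l$ letters of the word, with $\pi_0=1$. In the time $s=\log|u_P|=t+\Gro(e^{-t})$, equation \eqref{redP} reads $dw_k/ds=-\pi_{kq}w_k/q$. Hence $\lambda_k=w_k^{-q}$ satisfies
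\[
\frac{d\lambda_k}{ds}=\pi_{(k-1)q},\qquad\pi_{(k-1)q+j}=\lambda_k^{-j/q}\,\frac{d\lambda_k}{ds}\quad(0\le j\le q).
\]
So $\lambda_1-s$ and $\lambda_{k+1}-\log\lambda_k$ are constant, and $\lambda_k-\log_kx$ converges for each $k$.

For $i=\nu+1$, we have $\dot A_i/U_i=\sum_lb_l\pi_l+\Gro(e^{-ct})$. By the last display, the integral of this expression differs from $\log f(e^t)$ by a convergent function. Moreover, $|\dot A_i/U_i-\dot A_i/A_i|\le CA_i^{-4/3}\dot A_i$ is integrable. Thus $A_i/f$, and with it $U_i/f$, converges to a positive limit. This proves Theorem \ref{thm:real}.

Finally, take $q=1$ and $\nu=d-1$, and omit the color $\nu+1$. This urn has $d$ colors, and $U_{n,d-1}\sim n/(\varepsilon\log_{d-1}n)$. The proof of Theorem \ref{thm:tri} is complete. \qed

\subsection{Proof of Theorem \ref{thm:clt}}
We work on the part of $\cC'$ where $P$ is a given set, and restrict all vectors to $P$. The function $u_P$ can be chosen measurably, by taking $\gamma$ rational and $t_0$ integer in its construction.

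\emph{The limiting matrices.} By a), $\dot A_i/A_i$ has a limit in $[0,\infty]$. By Theorem \ref{thm:exp}, it equals $\alpha_i$. If $\E[R_i(v)R_j(v)]>0$, then $f_v\le C\min(\dot A_i,\dot A_j)$. So $f_v/\sqrt{U_iU_j}$ is bounded, and it converges by a). Also, $n\mu_{n,i}\mu_{n,j}/\sqrt{U_{n,i}U_{n,j}}\to\sqrt{\theta_i\theta_j}$. The corrections of order $1/n$ to the sampling probabilities in model $\mathcal M$ are negligible. Hence $\Gamma$ exists.

Write $e^t(H(U_P)-H(u_P))=\tilde B(t)(U_P-u_P)$, where $\tilde B$ is the averaged Jacobian. By \eqref{der}, $\tilde B_{ij}\to\partial_jG_i(\theta)$ and $|\tilde B_{ij}|\le CA_i/A_j$. If $\partial_jG_i(\theta)=0$, then
\[
|\tilde B_{ij}|\sqrt{A_j/A_i}\le C|\tilde B_{ij}|^{1/2}\to0 .
\]
Otherwise $A_j/A_i$ is bounded, and converges by a). With $\Delta=\diag(\sqrt{A_i})$, we obtain $\Delta^{-1}\tilde B\Delta\to J+\diag(\alpha_i/2)$. The entries with $\alpha_i\ne\alpha_j$ vanish in the limit. Each remaining block is a limit of conjugates of the corresponding block of $\tilde B$, so it has the same eigenvalues as the matrix in b). Thus $J$ has no imaginary eigenvalue, and $\|K(s)\|\le Ce^{-2\gamma|s|}$ for some $\gamma>0$.

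\emph{Reduction to a martingale.} The matrix $\Delta(\log n)$ is $\F_{n-1}$-measurable, so
\[
N(t)=\sum_{1\le n\le e^t}\Delta(\log n)^{-1}(M_n-M_{n-1})
\]
is a martingale. On our event there is an integer $k_0$ such that $A_i\ge e^{t/k_0}$ and $\dot A_i\le2A_i$ for all $t\ge k_0$ and $i\in P$. We fix $k_0$ and keep only the increments of $N$ after time $k_0$ and before these inequalities first fail. We may then assume, with deterministic constants, that the $n$th increment of $N$ is at most $Cn^{-c}$ and has conditional variance at most $C/n$. Put
\[
\eta_k=\sup_{k\le s\le k+1}\|N(s)-N(k)\|,\qquad Z(t)=1+\sum_{k\ge0}e^{-\gamma|t-k|}\eta_k .
\]
By Doob's inequality, $\E[\eta_k^2]$ is bounded, so the family $Z(t)$ is tight. By Freedman's inequality \cite{Fr} and the Borel--Cantelli lemma, for each fixed $h>0$ the oscillation of $N$ on $[t,t+h]$ is eventually at most $C\sqrt{h\log t}$, with $C$ independent of $h$. In particular, $Z(t)=\Gro(\sqrt{\log t})$.

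Let $X=\Delta^{-1}(A+M-u)$. By Lemma \ref{lem:comp} and Theorem \ref{thm:all}, $X$ is subexponential and $X(\log n)-X_n\to0$. By \eqref{GH},
\[
dX=(J+E(t))X\,dt+dN+\Gro(e^{-ct})\,dt,\qquad E(t)\to0 .
\]
Put $Y(t)=\int_0^\infty K(t-s)\,dN(s)$. Integration by parts on unit intervals gives $Y=\Gro(Z)$. As in \eqref{voc},
\[
X(t)=Y(t)+\int_{t_0}^\infty K(t-s)E(s)X(s)\,ds+\Gro(e^{-ct}).
\]
Note that $Z(s)\le e^{\gamma|t-s|}Z(t)$. For large $t_0$, the integral operator is therefore a contraction for the weight $Z$, as well as for the weight $e^{\gamma t}$. It follows that $X=\Gro(Z)$, and then that
\begin{equation}\label{XY}
X-Y=o(Z).
\end{equation}

Fix $a\in\R^P$. Consider the countable family of $\R^P$-valued functions $g$ which, for some $b\in\N$, are polynomial with rational coefficients on $[-b,0)$ and on $[0,b]$, and vanish elsewhere. Let
\[
N_t(g)=\int\ip{g(t-s)}{dN(s)},\qquad V(g)=\int\ip{g(s)}{\Gamma g(s)}\,ds .
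\]
Truncate $K(\cdot)^\top a$ and approximate it in $C^1$ on both sides of $0$. Integration by parts shows that, for each $\varepsilon>0$, some $g$ in the family satisfies
\begin{equation}\label{approx}
|\ip a{Y(t)}-N_t(g)|\le\varepsilon Z(t)\quad\text{for all }t,\qquad|\ip a{\Sigma a}-V(g)|\le\varepsilon .
\end{equation}
Splitting our event into countably many parts, we may take $g$ to be deterministic. Then $N_t(g)$ is a sum of martingale differences of size $\Gro(e^{-ct})$. The sum $V_t$ of their conditional variances is bounded, and it tends to $V(g)$ on our event.

\emph{The central limit theorem.} Let $\lambda\in\R$. Expanding each factor to second order shows that the conditional expectation of the bounded variable $\exp(\mathrm i\lambda N_t(g)+\lambda^2V_t/2)$, given the history before time $t-b$, tends to $1$ uniformly. Any bounded $\F_\infty$-measurable $\psi$ can be approximated in $L_1$ by variables depending on finitely many steps. Hence
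\[
\E\big[\psi\exp(\mathrm i\lambda N_t(g)+\lambda^2V_t/2)\big]\to\E[\psi].
\]
Take $\psi=\psi_0e^{-\lambda^2V(g)/2}$, with $\psi_0$ bounded and supported on our event. This shows that $N_t(g)$ converges stably there to a centered normal variable with variance $V(g)$. The claim follows from \eqref{XY}, \eqref{approx}, the tightness of $Z$ and the Cram\'er--Wold device.

\emph{The law of the iterated logarithm.} Let $t$ run through $h\N$. By the Skorokhod embedding \cite[Theorem A.1]{HH}, on an extended space $N_t(g)=\mathcal B_t(\tau_t)$, where $\mathcal B_t$ is a standard Brownian motion and $\E[(\tau_t-V_t)^2]=\Gro(e^{-ct})$. Thus $\tau_t\to V(g)$ almost surely on our event. If $h>2b$, the windows $[t-b,t+b]$ are disjoint and the $\mathcal B_t$ can be chosen independent. Apply the Borel--Cantelli lemmas to the values of $\mathcal B_t$ at rational times and to its oscillation on short intervals with rational endpoints. This gives
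\[
\limsup_{t\to\infty,\ t\in h\N}\frac{N_t(g)}{\sqrt{2\log t}}\le\sqrt{V(g)},
\]
with equality if $h>2b$. Since $dY=JY\,dt+dN$, the oscillation of $Y$ on $[t,t+h]$ is eventually at most $C\sqrt{h\log t}$ for $h\le1$. Let $h$ and $\varepsilon$ tend to $0$ and use \eqref{XY} and \eqref{approx}. As $\log t=\log\log n$, this proves the claim for fixed $a$. It extends to all $a$ simultaneously because $X=\Gro(\sqrt{\log t})$. \qed

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:law}]
Let $a=\Lambda\sigma/m$ and $Y_n=W_n/a$. For $p\in\N$, put $\varphi(y)=y(y+1)\cdots(y+p-1)$, so that $\varphi(y+1)-\varphi(y)=p\varphi(y)/y$. In model $\mathcal R$, the increment of $Y_n$ is a sum of $m$ independent Bernoulli variables with mean $aY_n/T_n$. Adding one of them to a number $y\ge Y_n$ multiplies $\varphi(y)$ by at most $1+pa/T_n$ in expectation. Hence
\[
\E[\varphi(Y_{n+1})\mid\F_n]\le(1+pa/T_n)^m\varphi(Y_n).
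\]
As $\varphi$ is convex on $[0,\infty)$, the same bound holds in model $\mathcal M$ by \cite[Theorem 4]{Hoe}. With $\tau=T_0/\sigma$, and with $\Gamma$ now denoting the gamma function,
\[
\prod_{k<n}\Big(1+\frac{pa}{T_k}\Big)^m\sim n^{p\Lambda}\Big(\frac{\Gamma(\tau)}{\Gamma(\tau+p\Lambda/m)}\Big)^m .
\]
Since $\varphi(Y_0)\le C^pp^p$, Fatou's lemma and Stirling's formula give $\E[\fW_\infty^p]\le C^pp^{(1-\Lambda)p}$.

For the lower bound, choose $n_0$ such that $W_{n_0}\ge m$ with positive probability. Given this event, the next $p$ samples are entirely white with probability at least $c^p$, because the white proportion stays bounded below along the way. In that case $\fW_{n_0+p}\ge cp^{1-\Lambda}$. By Jensen's inequality,
\[
\E[\fW_\infty^p]\ge\E[\fW_{n_0+p}^p]\ge c^pp^{(1-\Lambda)p}.
\]

The support is therefore unbounded. A random variable is Subgaussian if and only if its $L_p$-norms are $\Gro(\sqrt p)$, which gives the threshold $1/2$. By Markov's inequality, the tail of $\fW_\infty$ at $y$ is at most $C\exp(-cy^{1/(1-\Lambda)})$. An infinitely divisible law whose tails are $o(e^{-by\log y})$ for every $b>0$ is normal or degenerate \cite[Theorem 26.1]{Sato}. Since $\fW_\infty$ is non-negative and unbounded, it is neither.
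\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} {\sc K.~B.~Athreya and S.~Karlin} (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, \emph{Ann. Math. Statist.} {\bf 39}, 1801--1817.

\bibitem{Ben96} {\sc M.~Bena\"im} (1996). A dynamical system approach to stochastic approximations, \emph{SIAM J. Control Optim.} {\bf 34}, 437--472.

\bibitem{Ben99} {\sc M.~Bena\"im} (1999). Dynamics of stochastic approximation algorithms, \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. {\bf 1709}, 1--68.

\bibitem{BT} {\sc M.~Bena\"im and P.~Tarr\`es} (2011). Dynamics of vertex-reinforced random walks, \emph{Ann. Probab.} {\bf 39}, 2178--2223.

\bibitem{BDM} {\sc A.~Bose, A.~Dasgupta and K.~Maulik} (2009). Strong laws for balanced triangular urns, \emph{J. Appl. Probab.} {\bf 46}, 571--584.

\bibitem{Coppel} {\sc W.~A.~Coppel} (1978). \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. {\bf 629}, Springer.

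\bibitem{Fr} {\sc D.~A.~Freedman} (1975). On tail probabilities for martingales, \emph{Ann. Probab.} {\bf 3}, 100--118.

\bibitem{Gouet} {\sc R.~Gouet} (1993). Martingale functional central limit theorems for a generalized P\'olya urn, \emph{Ann. Probab.} {\bf 21}, 1624--1639.

\bibitem{HH} {\sc P.~Hall and C.~C.~Heyde} (1980). \emph{Martingale Limit Theory and Its Application}, Academic Press.

\bibitem{Heyde} {\sc C.~C.~Heyde} (1977). On central limit and iterated logarithm supplements to the martingale convergence theorem, \emph{J. Appl. Probab.} {\bf 14}, 758--775.

\bibitem{Hoe} {\sc W.~Hoeffding} (1963). Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\bibitem{Jan04} {\sc S.~Janson} (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns, \emph{Stochastic Process. Appl.} {\bf 110}, 177--245.

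\bibitem{Jan06} {\sc S.~Janson} (2006). Limit theorems for triangular urn schemes, \emph{Probab. Theory Related Fields} {\bf 134}, 417--452.

\bibitem{Jan24} {\sc S.~Janson} (2024). Almost sure and moment convergence for triangular P\'olya urns, arXiv preprint.

\bibitem{KS67} {\sc H.~Kesten and B.~P.~Stigum} (1967). Limit theorems for decomposable multi-dimensional Galton--Watson processes, \emph{J. Math. Anal. Appl.} {\bf 17}, 309--338.

\bibitem{Knuth} {\sc D.~E.~Knuth} (1977). A generalization of Dijkstra's algorithm, \emph{Inform. Process. Lett.} {\bf 6}, 1--5.

\bibitem{KM} {\sc M.~Kuba and H.~Mahmoud} (2015). Two-color balanced affine urn models with multiple drawings I and II, arXiv:1503.09069 and arXiv:1509.09053.

\bibitem{KS} {\sc M.~Kuba and H.~Sulzbach} (2017). On martingale tail sums in affine two-color urn models with multiple drawings, \emph{J. Appl. Probab.} {\bf 54}; arXiv:1511.01618.

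\bibitem{LL} {\sc B.~Laslier and J.-F.~Laslier} (2017). Reinforcement learning from comparisons: three alternatives are enough, two are not, \emph{Ann. Appl. Probab.} {\bf 27}, 2907--2925.

\bibitem{LMS} {\sc N.~Lasmar, C.~Mailler and O.~Selmi} (2018). Multiple drawing multi-colour urns by stochastic approximation, \emph{J. Appl. Probab.} {\bf 55}; corrected version arXiv:1611.09090v6.

\bibitem{MS} {\sc C.~Mailler and R.~Steiner} (2025). Multi-drawing P\'olya urns via labelled random DAGs, arXiv preprint.

\bibitem{MP} {\sc Y.~Malyshkin and E.~Paquette} (2014). The power of choice combined with preferential attachment, \emph{Electron. Commun. Probab.} {\bf 19}.

\bibitem{Ren} {\sc H.~Renlund} (2010). Generalized P\'olya urns via stochastic approximation, arXiv:1002.3716.

\bibitem{Ros} {\sc M.~Rosenlicht} (1983). Hardy fields, \emph{J. Math. Anal. Appl.} {\bf 93}, 297--311.

\bibitem{Ros2} {\sc M.~Rosenlicht} (1983). The rank of a Hardy field, \emph{Trans. Amer. Math. Soc.} {\bf 280}, 659--671.

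\bibitem{Sato} {\sc K.~Sato} (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press.

\bibitem{SKBM} {\sc J.~Sparks, M.~Kuba, S.~Balaji and H.~Mahmoud} (2024). On affine multi-color urns grown under multiple drawing, arXiv:2403.12423.

\end{thebibliography}
\end{document}
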